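\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\adel}{\overline{\partial}}
\newcommand{\Ul}{U_q(\mathfrak{l})}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\tr}{\triangleright}

\title{\bf Positive Hochschild Cocycles and Complex Structures on Quantum Flag Manifolds}
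\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Connes characterised the complex structure of a Riemann surface by minimising an energy over the positive Hochschild cocycles in its fundamental class. A twisted analogue for the Podle\'s sphere has been conjectured by Aschieri, Khalkhali and Landi. Using Takeuchi's equivalence, we prove a stronger statement for every quantum flag manifold: the twisted positive cocycles in a covariant class of degree two, when there are any, have a least element. For the irreducible flag manifolds this element recovers the Heckenberger--Kolb complex structure, without a choice of metric. We also determine what happens on the sphere when covariance is dropped, and show that no such minimum principle holds in higher degrees.
\end{abstract}

\section{Introduction}

The complex structure of a closed Riemann surface can be read off from its algebra of functions. The functional $(a_0,a_1,a_2)\mapsto i\int a_0\,\partial a_1\wedge\adel a_2$ is a Hochschild cocycle which is positive in the sense of Connes and Cuntz \cite{CC}. Connes showed that it is the only positive cocycle in its class minimising the pairing with a universal $2$-form representing a compatible metric \cite[VI.2]{Connes}. Since this statement makes sense over a noncommutative algebra, he proposed positivity as a way to define noncommutative complex structures.

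For quantum homogeneous spaces the subject has instead developed through differential calculi \cite{HK1,HK2,OB}. A first link between the two approaches was found by Khalkhali, Landi and van Suijlekom \cite{KLvS}. They twisted the notion of positivity by the modular automorphism, and showed that the complex structure of the Podle\'s sphere gives a twisted positive cocycle $\f_q$. Khalkhali and Moatadelro \cite{KM} did the same, in top degree, for the quantum projective spaces. The converse problem, of recovering the complex structure from a cohomology class, has remained open even for the sphere. It was recently formulated by Aschieri, Khalkhali and Landi \cite[Conjecture 2.7]{AKL}: minimising the pairing with a positive covariant universal $2$-form should expose $\f_q$ in the affine slice of covariant twisted positive cocycles through it.

In this paper we solve the problem for all quantum flag manifolds, of every Lie type and for every $q\in(0,1)$. Call two covariant cocycles equivalent if they differ by the coboundary of a covariant cochain. We show that the positive cocycles in any equivalence class of degree two, if there are any, have a \emph{least} element, which we identify. It therefore minimises every energy at once, and it is the only extreme point of the slice. For the sphere, the least element in the class of $\f_q$ is $\f_q$, which proves the conjecture for this slice. For every irreducible flag manifold, the null space of the least element of a non-zero class defines one of the two summands of the Heckenberger--Kolb calculus.

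The choice of equivalence matters. If coboundaries of arbitrary cochains are allowed, the class of $\f_q$ is zero, as Hadfield's computations \cite{Had} already indicate, and the conjecture read in that way is false. There is nevertheless a version with no covariance assumption at all, in which the twist is inverted. We prove that it has a unique solution on the sphere. For other flag manifolds we prove only that all its solutions factor through the same calculus.

Our method is that of \'O Buachalla \cite{OB}. Takeuchi's equivalence replaces a covariant bimodule by its fibre at the identity coset. The fibre retains a right action of the algebra, and on the subcategory where this action is trivial the equivalence is monoidal for the ordinary tensor product. In \cite{OB} one assumes that a calculus lies in this subcategory. Here positivity splits every cocycle into a part which does and a part which does not, and we prove that the second part is exact. The splitting is Sch\"urmann's separation of Gaussian and non-Gaussian cocycles. The idea of approximating the non-Gaussian part by coboundaries comes from the work of Sch\"urmann and Skeide on $SU_q(2)$ \cite{SS}, and of Franz, Kula, Lindsay and Skeide on $SU_q(N)$ \cite{FKLS}. The cycles we use to separate classes are modelled on those of Matassa \cite{Mat}.

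\bigskip

The paper is organised as follows. Section 2 fixes conventions and establishes a commutation relation.

In Section 3, {\bf Proposition \ref{fibre}} transfers covariant cochains, and their positivity, to the fibre.

Section 4 classifies the cocycles with trivial right action, and in Section 5, {\bf Theorem \ref{exact}} shows that the remaining ones are exact.

Section 6 contains the main result, {\bf Theorem \ref{least}}, and its consequences for complex structures, among them {\bf Corollary \ref{conj}} on the conjecture.

In Section 7 we examine the hypotheses. {\bf Theorem \ref{noncov}} removes covariance, and {\bf Proposition \ref{higher}} rules out a minimum principle in higher degrees.

The Podle\'s sphere serves as a running example.

\section{Preliminaries and First Results}

We introduce the quantum flag manifolds and prove the commutation relation needed later. We then recall Takeuchi's equivalence and twisted positivity. Sweedler notation is used throughout, and inner products are linear in the second variable.

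\subsection{Quantum Flag Manifolds}

Let $\mathfrak g$ be a complex semisimple Lie algebra, with simple roots $\alpha_i$ and fundamental weights $\varpi_i$. Fix $q\in(0,1)$ and put $q_i=q^{(\alpha_i,\alpha_i)/2}$. We take the compact real form of $U_q(\mathfrak g)$ with the conventions of \cite{KS}:
\[
\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes 1+K_i^{-1}\otimes F_i,\qquad E_i^*=K_iF_i .
\]
On weight vectors $v,w$ of weights $\mu,\nu$, the braiding of finite-dimensional type $1$ modules has the form
\begin{equation}\label{braid}
\widehat R(v\otimes w)=q^{(\mu,\nu)}\,w\otimes v+\sum\nolimits_p w_p\otimes v_p,
\end{equation}
where each $v_p$ has weight strictly above $\mu$, and each $w_p$ has weight strictly below $\nu$ \cite[\S2.2]{HK2}.

Let $A=\C_q[G]$ be the Hopf $*$-algebra spanned by the matrix coefficients $c_{v,w}(X)=\langle v,Xw\rangle$ of these modules. We have
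\[
c_{v,w}\,c_{v',w'}=c_{v\otimes v',w\otimes w'},\qquad F_i(a^*)=-\overline{E_i(a)} .
\]
The Haar state $h$ is faithful on the $C^*$-completion of $A$, and the counit $\e$ is continuous on it \cite[\S2.7]{NT}. The modular automorphism $\s$ is defined by $h(ab)=h(\s(b)a)$. It has the form $\s(a)=\chi(a_{(1)})a_{(2)}\chi(a_{(3)})$, where $\chi$ is evaluation on a grouplike element of the Cartan subalgebra.

Fix a non-empty set $J$ of nodes of the Dynkin diagram. Let $\Ul$ be generated by all the $K_i^{\pm1}$ and by $E_j,F_j$ for $j\notin J$. Restriction to $\Ul$ gives a surjection of Hopf $*$-algebras $\pi:A\to H$. The \emph{quantum flag manifold} $M$ is the span of the $c_{v,w}$ with $w$ invariant under $\Ul$. It is a $*$-subalgebra with $\Delta(M)\subseteq A\otimes M$, and $\s(m)=\chi(m_{(1)})m_{(2)}$ for $m\in M$.

We write $m^+=m-\e(m)1$ and $M^+=M\cap\ker\e$. Both $M$ and $M^+$ are left $H$-comodules under $(\pi\otimes\mathrm{id})\Delta$. An element of $M$ has \emph{weight} $\mu$ if it is a sum of coefficients $c_{v,w}$ with $v$ of weight $\mu$.

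Let $V$ be the simple module of highest weight $\Lambda=\sum_{i\in J}\varpi_i$. Choose an orthonormal basis $e_1,\dots,e_N$ of vectors of weights $\nu_1=\Lambda,\nu_2,\dots,\nu_N$, ordered so that higher weights come first. Put
\[
u_{kl}=c_{e_k,e_l},\qquad f_k=u_{k1},\qquad z_{kl}=f_kf_l^* .
\]
The $z_{kl}$ generate $M$ as an algebra \cite{Stok,HK1}. The matrix $u$ is unitary, and there are numbers $\rho_k>0$ with $\sum_k\rho_ku_{kj}u_{kl}^*=\delta_{jl}\rho_j$. Hence the matrix $z=(z_{kl})$ satisfies
\begin{equation}\label{proj}
z=z^*=z^2,\qquad \sum\nolimits_k\rho_kz_{kk}=\rho_1,\qquad \e(z_{kl})=\delta_{k1}\delta_{l1}.
\end{equation}
We write $(j',l')>(j,l)$ if $j'\ge j$, $l'\ge l$, and the two pairs differ.

\begin{lem}\label{comm}
If $m\in M$ has weight $\mu$, then
\[
z_{jl}\,m\ \in\ q^{-(\mu,\nu_j+\nu_l)}\,m\,z_{jl}+\sum_{(j',l')>(j,l)}M\,z_{j'l'} .
\]
\end{lem}
\begin{proof}
We may take $m=c_{v,w}$ with $v$ of weight $\mu$ and $w$ invariant. By (\ref{braid}), $\widehat R(e_1\otimes w)=w\otimes e_1$. As $\widehat R$ is a module map, $mf_j=c_{\widehat R^*(v\otimes e_j),\,e_1\otimes w}$. Using (\ref{braid}) again,
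\[
mf_j\in q^{(\mu,\nu_j)}f_jm+\sum\nolimits_{j'>j}f_{j'}M .
\]
Downward induction on $j$ gives $f_jm\in q^{-(\mu,\nu_j)}mf_j+\sum_{j'>j}Mf_{j'}$. Applying the displayed relation to $m^*$, which has weight $-\mu$, and taking adjoints, gives $f_l^*m\in q^{-(\mu,\nu_l)}mf_l^*+\sum_{l'>l}Mf_{l'}^*$. The lemma follows on combining the two.
\end{proof}

\subsection{Takeuchi's Equivalence}

Let $\cE$ be an $M$-bimodule with a compatible left $A$-coaction $e\mapsto e_{(-1)}\otimes e_{(0)}$. Its \emph{fibre} $\Phi(\cE)=\cE/M^+\cE$ is a left $H$-comodule and a right $M$-module, and we write $[e]$ for the class of $e$. Since $A$ is faithfully flat over $M$ \cite{MS}, Takeuchi's theorem \cite{Tak} applies. It says that $\Phi$ is an equivalence of categories, and that
\begin{equation}\label{unit}
\cE\to A\,\square_H\,\Phi(\cE),\qquad e\mapsto e_{(-1)}\otimes[e_{(0)}]
\end{equation}
is an isomorphism onto the cotensor product. On the subcategory $\mathrm{Mod}_0$ of objects whose fibre is annihilated by $M^+$, the equivalence carries $\otimes_M$ to the tensor product of comodules \cite[\S4]{OB}.

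Let $\Om_u^\bullet$ be the universal differential calculus over $M$. We identify
\[
\Phi(\Om_u^k)=(M^+)^{\otimes k},\qquad [a_0\,\dd a_1\cdots\dd a_k]=\e(a_0)\,a_1^+\otimes\cdots\otimes a_k^+ .
\]
Covariant first-order calculi over $M$ correspond to the right ideals $I\subseteq M^+$ which are $H$-subcomodules, and the calculus belonging to $I$ has fibre $M^+/I$ \cite[\S2]{OB}.

\subsection{Twisted Positivity}

A \emph{$k$-cochain} is a $\s$-invariant linear functional $\f$ on $\Om_u^k$. We also write $\f(a_0,\dots,a_k)$ for $\f(a_0\,\dd a_1\cdots\dd a_k)$. For $\tau=\s^{\pm1}$, the normalised $\tau$-twisted Hochschild coboundary is given by
\[
(b_\tau\f)(\w\,\dd a)=(-1)^k\f\big(\w a-\tau(a)\w\big),\qquad \w\in\Om_u^k,\ a\in M .
\]
The twist is $\s$ unless we say otherwise. Let $\dagger$ be the conjugate-linear anti-automorphism of $\Om_u^\bullet$ with $a^\dagger=a^*$ and $(\dd a)^\dagger=\dd(a^*)$.

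\begin{defn}[\cite{KLvS,KM}]
A cocycle $\f$ of degree $2n$ is \emph{positive} if $\f(\w\w^\dagger)\ge0$ for all $\w\in\Om_u^n$. Its \emph{null space} is $\cN(\f)=\{\w\in\Om^n_u\mid\f(\w\w^\dagger)=0\}$. We write $\f\ge\f'$ when $\f-\f'$ is positive.
\end{defn}

By the Cauchy--Schwarz inequality, a positive cocycle with null space $\Om_u^n$ is zero. So $\ge$ is a partial order.

A functional $\f$ is \emph{covariant} if $\w_{(-1)}\f(\w_{(0)})=\f(\w)1$ for all $\w$. This implies $\s$-invariance. A \emph{covariant class} is a class of covariant cocycles modulo coboundaries of covariant cochains.

\subsection{The Podle\'s Sphere}

For $\mathfrak g=\mathfrak{sl}_2$, the $*$-algebra $A$ is generated by $f_1$ and the normal element $f_2$, subject to
\[
f_2f_1=qf_1f_2,\qquad f_2^*f_1=qf_1f_2^*,\qquad f_1^*f_1+f_2^*f_2=1=f_1f_1^*+q^{-2}f_2f_2^* .
\]
The Podle\'s sphere $M$ is generated by $x=q^{-2}z_{22}=1-z_{11}$ and $y=q^{-1}z_{12}$, which satisfy
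\begin{equation}\label{podles}
xy=q^2yx,\qquad y^*y=x(1-q^2x),\qquad yy^*=q^{-2}x(1-x).
\end{equation}
The modular automorphism is given by $\s(x)=x$ and $\s(y)=q^{-2}y$.

\section{Covariant Cochains and the Fibre Complex}

We show that the covariant cochains form a complex isomorphic to one defined on the fibre, and that the isomorphism respects positivity.

\subsection{The Fibre Complex}

Let $C^k$ be the linear dual of $(M^+)^{\otimes k}$, with differential
\[
(\delta\g)(a_1,\dots,a_{k+1})=\sum_{j=1}^k(-1)^j\,\g(a_1,\dots,a_ja_{j+1},\dots,a_{k+1}).
\]
This is a graded derivation for the tensor product of functionals. Denote by $C_H^\bullet$ the subcomplex of $H$-invariant functionals. Put $(a_1\otimes\cdots\otimes a_n)^\dagger=a_n^*\otimes\cdots\otimes a_1^*$. We call a cocycle $\g\in C^{2n}$ \emph{positive} if $\g(v\otimes v^\dagger)\ge0$ for all $v\in(M^+)^{\otimes n}$, and define its null space as before.

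With $h_H$ the Haar state of $H$, the \emph{average} $\av(\g)(v)=h_H(v_{(-1)})\g(v_{(0)})$ defines a chain projection of $C^\bullet$ onto $C_H^\bullet$.

\begin{lem}\label{avlem}
If $\g$ is positive, then so is $\av(\g)$. The null space of $\av(\g)$ is the largest subcomodule of the null space of $\g$.
\end{lem}
\begin{proof}
Write $v_{(-1)}\otimes v_{(0)}=\sum_jx_j\otimes v_j$, with $h_H(x_jx_k^*)=\delta_{jk}$. Then
\[
\av(\g)(v\otimes v^\dagger)=\sum\nolimits_j\g(v_j\otimes v_j^\dagger),
\]
and the $v_j$ span the subcomodule generated by $v$.
\end{proof}

\subsection{Transferring Cochains to the Fibre}

For $\g\in C_H^k$, we define a functional on $\Om_u^k$ by
\[
\f_\g(\w)=h(\w_{(-1)})\,\g([\w_{(0)}]).
\]

\begin{prop}\label{fibre}
The map $\g\mapsto\f_\g$ is an isomorphism of complexes from $(C_H^\bullet,\delta)$ onto the covariant cochains with differential $b_\s$. A cocycle $\g$ is positive if and only if $\f_\g$ is. In that case $\cN(\f_\g)$ is the covariant sub-bimodule whose fibre is the null space of $\g$.
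\end{prop}
\begin{proof}
A covariant functional is determined by its restriction to the coinvariant forms, and this restriction is arbitrary. By (\ref{unit}), the coinvariant forms are identified with the $H$-coinvariant elements of the fibre. Functionals on these correspond bijectively to elements of $C_H^k$. So $\g\mapsto\f_\g$ is a bijection onto the covariant cochains.

For $\w\in\Om_u^k$ and $a\in M$, we have
\[
\f_\g(\s(a)\w)=h(\s(a)\w_{(-1)})\,\g([\w_{(0)}])=h(\w_{(-1)}a)\,\g([\w_{(0)}]),
\]
and therefore
\[
\f_\g(\w a-\s(a)\w)=h(\w_{(-1)}a_{(1)})\,\g\big([\w_{(0)}a_{(2)}^+]\big).
\]
The Leibniz rule gives $(-1)^k\g([\w a^+])=(\delta\g)([\w\,\dd a])$. Hence $b_\s\f_\g=\f_{\delta\g}$.

Now let $\g$ be a cocycle of degree $2n$. The last identity shows that $\g([\,\cdot\,])$ vanishes on $\Om_u^{2n}M^+$, so $\g([\w\nu^\dagger])=\g([\w]\otimes[\nu]^\dagger)$. For $\w\in\Om_u^n$, write $\w_{(-1)}\otimes[\w_{(0)}]=\sum_ja_j\otimes v_j$, with $h(a_ja_k^*)=\delta_{jk}$. Then
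\[
\f_\g(\w\w^\dagger)=\sum\nolimits_j\g(v_j\otimes v_j^\dagger).
\]
So positivity of $\g$ implies that of $\f_\g$. In that case $\w$ is null exactly when all the $v_j$ are. The null space of $\g$ is a subcomodule by Lemma \ref{avlem}. It is a right $M$-submodule by the Cauchy--Schwarz inequality, since $\g([\w m]\otimes[\nu]^\dagger)=\g([\w]\otimes[\nu m^*]^\dagger)$. This gives the description of $\cN(\f_\g)$.

Conversely, suppose that $\f_\g$ is positive. The element $p=\sum_{j,k}a_ja_k^*\,\g(v_j\otimes v_k^\dagger)$ lies in $M$, because $\g$ is invariant. For every $m\in M$,
\[
h(mpm^*)=\f_\g\big((m\w)(m\w)^\dagger\big)\ge0 .
\]
Since $h$ is faithful, $p$ is positive in the $C^*$-closure of $M$. Since $\e$ is continuous, $\g([\w]\otimes[\w]^\dagger)=\e(p)\ge0$.
\end{proof}

\section{Local Cocycles}

We call an element of $C^2$ \emph{local} if it vanishes whenever one of its arguments lies in $(M^+)^2$. Local cochains are cocycles. For an invariant positive cocycle, locality says that the calculus $\Om^1_u/\cN(\f_\g)$ lies in $\mathrm{Mod}_0$. In this section we list these cocycles and find their classes.

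\subsection{Point Derivations}

Let $D$ be the space of functionals on $M$ vanishing on $1$ and on $(M^+)^2$. It is a $\Ul$-module under $(YX)(m)=Y(m_{(1)})X(m_{(2)})$. Every $K_i$ restricts to $\e$ on $M$, so the restrictions of $E_i$ and $F_i$ to $M$ lie in $D$. For $i\in J$ we put
\[
D_i^+=\Ul E_i,\qquad D_i^-=\Ul F_i .
\]
For irreducible flag manifolds the following result is contained in \cite{HK1}.

\begin{prop}\label{deriv}
We have $D=\bigoplus_{i\in J}(D_i^+\oplus D_i^-)$. The summands are simple and pairwise non-isomorphic.
\end{prop}
\begin{proof}
The identity $z=z^2$ shows that $1-z_{11}$ lies in $(M^+)^2$, as does $z_{kl}$ for $k,l>1$. So $X\in D$ is determined by its values on $z_{k1}$ and $z_{1k}$, for $k>1$. These elements have weights $\nu_k-\Lambda$ and $\Lambda-\nu_k$, and $(\Lambda,\Lambda-\nu_k)>0$. Hence $D$ is finite-dimensional, and it splits into submodules $D^+\oplus D^-$ according to the sign of $(\Lambda,\cdot)$ on weights. The operation $X\mapsto\overline{X((\cdot)^*)}$ permutes submodules, exchanges $D^+$ and $D^-$, and sends $F_i$ to $-E_i$. It therefore suffices to treat $D^-$.

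For $X\in D^-$, put $v_X=\sum_kX(z_{k1})e_k\in V$. The map $X\mapsto v_X$ is injective, and it commutes with $E_j$ for $j\notin J$. It sends $F_i$ to $F_ie_1$, which is non-zero for $i\in J$. So each such $F_i$ is a highest weight vector of $D^-$, of weight $-\alpha_i$. We must show that these are the only ones, up to scalars.

Let $X$ be a highest weight vector of weight $-\beta$, and put $v=v_X$. Let $V'\subseteq V\otimes V$ be the submodule generated by $e_1\otimes e_1$. The elements $y_{kl}=f_kf_l(f_1^*)^2$ lie in $M$, and $\sum_{k,l}e_k\otimes e_l\otimes y_{kl}$ lies in $V'\otimes M$. From $y_{kl}=\sum_jz_{kj}y_{jl}$ we get $X(y_{kl})=\delta_{l1}X(z_{k1})$ for $k>1$. Thus $V'$ contains a vector
\[
w=v\otimes e_1+e_1\otimes v',
\]
with $v$ and $v'$ of weight $\Lambda-\beta$.

On $V'$ the braiding is multiplication by $q^{(\Lambda,\Lambda)}$. Take any vector in $V'$ of the displayed form, with $\beta\ne0$, and compare the components of $\widehat Rw$ and $w$ in $e_1\otimes V$. By (\ref{braid}), this gives
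\begin{equation}\label{ratio}
v'=q^{-(\Lambda,\beta)}v .
\end{equation}
Now $V'$ also contains
\[
E_iw=q^{(\Lambda,\alpha_i)}E_iv\otimes e_1+q^{-(\Lambda,\beta)}e_1\otimes E_iv .
\]
If $\beta\ne\alpha_i$, applying (\ref{ratio}) to this vector gives $E_iv=q^{2(\Lambda,\alpha_i)}E_iv$. For $i\in J$ this forces $E_iv=0$.

We already know that $E_jv=0$ for $j\notin J$, and $v$ is not a highest weight vector of $V$. So $\beta=\alpha_i$ for some $i\in J$. Then $v$ is a multiple of $F_ie_1$, and $X$ is a multiple of $F_i$.
\end{proof}

We denote by $T_i^\pm$ the quotient comodule of $M^+$ dual to $D_i^\pm$. Thus
\[
M^+/(M^+)^2=\bigoplus\nolimits_{i\in J}(T_i^+\oplus T_i^-).
\]

\subsection{The Basic Cocycles and Their Classes}

For $i\in J$, we define
\[
\g_i^+=\av(-q_i^{-2}E_i\otimes F_i),\qquad \g_i^-=\av(-F_i\otimes E_i),\qquad \f_i^\pm=\f_{\g_i^\pm}.
\]
Since $-E_i(a)F_i(a^*)=|E_i(a)|^2$ and $-F_i(a)E_i(a^*)=|F_i(a)|^2$, these cocycles are positive. By Lemma \ref{avlem}, the form $\g_i^\pm(a,b^*)$ is an invariant inner product on $T_i^\pm$.

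\begin{prop}\label{classes}
It holds that:
\begin{enumerate}
\item every invariant positive local cocycle is a combination of the $\g_i^\pm$ with non-negative coefficients;
\item $\g_i^++\g_i^-\in\delta C_H^1$;
\item the classes of the $\g_i^+$, for $i\in J$, are linearly independent.
\end{enumerate}
\end{prop}
\begin{proof}
Part 1 follows from Proposition \ref{deriv} and Schur's lemma.

For part 2, the coproduct formulae give
\[
(E_iF_i)(ab)=q_i^{-2}E_i(a)F_i(b)+F_i(a)E_i(b),\qquad a,b\in M^+ .
\]
So $\g_i^++\g_i^-=\delta\,\av(E_iF_i)$.

For part 3, fix $i\in J$. Let $M_i\subseteq M$ be the flag manifold belonging to the set $\{i\}$, and let $z$ now denote its generating matrix. Consider
\[
c_i=\rho_1\sum_lz_{1l}^+\otimes z_{l1}^+-\sum_{k>1}\sum_l\rho_k\,z_{kl}\otimes z_{lk}\ \in\ M^+\otimes M^+ .
\]
By (\ref{proj}), multiplication sends $c_i$ to $\rho_1(1-z_{11})-\sum_{k>1}\rho_kz_{kk}=0$. So every coboundary vanishes on $c_i$.

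The elements of $D_j^+$ vanish on $z_{kl}$ whenever $k>1$. For $l=1$ this is by weights, and for $l>1$ it is because $z_{kl}\in(M^+)^2$. Hence
\[
\g_j^+(c_i)=\rho_1\sum\nolimits_l\g_j^+\big(z_{1l}^+,(z_{1l}^+)^*\big).
\]
For $j\neq i$ this is zero, since $D_j^+$ vanishes on $M_i$. For $j=i$ it is strictly positive, since $E_i(z_{1l})\ne0$ for some $l$.
\end{proof}

For the Podle\'s sphere the averaging has no effect. Writing $X\tr a=a_{(1)}X(a_{(2)})$, we have
\begin{equation}\label{phiplus}
\f^+(a_0,a_1,a_2)=-q^{-2}\,h\big(a_0\,(E\tr a_1)(F\tr a_2)\big).
\end{equation}

\section{Exactness of the Non-Local Part}

In this section we show that the class of a positive cocycle is carried by its local part. We do not assume that the associated calculus is finite-dimensional.

\subsection{The Representation Attached to a Positive Cocycle}

Let $\g\in C^2$ be a positive cocycle. Let $\cH$ be the Hilbert space obtained from $M^+$ by separation and completion, with canonical map $\eta:M^+\to\cH$, so that
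\[
\langle\eta(b),\eta(a)\rangle=\g(a,b^*).
\]
The cocycle identity reads $\g(am,b)=\g(a,mb)$. Hence $\eta(a)m=\eta(am)$ defines a right action of $M$ in which $m^*$ is adjoint to $m$. Since $z_{kk}=\sum_lz_{kl}z_{kl}^*$, we have
\begin{equation}\label{bound}
\|\xi z_{kl}\|^2\le\langle\xi,\xi z_{kk}\rangle .
\end{equation}
Taking $l=k$ shows that $z_{kk}$ acts as a contraction, and then so does every $z_{kl}$. The action therefore extends to $\cH$.

For $1\le k\le N$, put
\[
\cH_k=\{\xi\in\cH\mid \xi z_{jl}=0\text{ whenever }\max(j,l)>k\}.
\]
Taking adjoints in Lemma \ref{comm} shows that $\cH_k$ is a closed submodule. We have $\cH_N=\cH$, and by (\ref{proj}) the submodule $\cH_1$ consists of the vectors annihilated by $M^+$. Put
\[
\cK_1=\cH_1,\qquad \cK_k=\cH_k\ominus\cH_{k-1}\quad(k\ge2).
\]
These are submodules. The component $\eta_k:M^+\to\cK_k$ of $\eta$ is therefore a right $M$-module map.

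\begin{lem}\label{strata}
Let $k\ge2$ and $t=z_{kk}$. Then $t$ acts on $\cK_k$ as an injective positive operator. For $m\in M^+$ of weight $\mu$, and $r=q^{-2(\mu,\nu_k)}$, we have
\[
\xi\,tm=r\,\xi\,mt\quad\text{for all }\xi\in\cK_k,\qquad\qquad \eta_k(t)\,m=r\,\eta_k(m)\,t .
\]
\end{lem}
\begin{proof}
The first identity holds on all of $\cH_k$ by Lemma \ref{comm}, since every pair $(j',l')>(k,k)$ has an entry greater than $k$. It follows that the kernel of $t$ in $\cH_k$ is a submodule. On this submodule each $z_{kl}$ acts as zero by (\ref{bound}), and hence so does its adjoint $z_{lk}$. The kernel therefore lies in $\cH_{k-1}$, and $t$ is injective on $\cK_k$. It is positive by (\ref{bound}).

Suppose that $\max(j,l)>k$. Then $z_{jl}$ acts as zero on $\cK_k$, so for any $m'\in M$,
\begin{equation}\label{leftideal}
\eta_k(m'z_{jl})=\eta_k(m'^+)z_{jl}+\e(m')\e(1)\,\eta_k(z_{jl})=\e(m')\,\eta_k(z_{jl}).
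\end{equation}
We claim that $\eta_k(z_{jl})=0$, and argue by downward induction on $j+l$. The element $t$ has weight zero, and $\e(t)=0$. By Lemma \ref{comm}, equation (\ref{leftideal}) and the inductive hypothesis,
\[
\eta_k(z_{jl})\,t=\eta_k(z_{jl}t)=\eta_k(tz_{jl})=0 .
\]
Injectivity of $t$ proves the claim.

Thus $\eta_k$ vanishes on $Mz_{jl}$ whenever $\max(j,l)>k$. The second identity follows on applying $\eta_k$ to the relation of Lemma \ref{comm} for $z_{kk}m$.
\end{proof}

\subsection{The Decomposition Theorem}

\begin{thm}\label{exact}
Every invariant positive cocycle $\g\in C_H^2$ is a sum $\g_0+\g_\infty$ of invariant positive cocycles, where $\g_0$ is local and $\g_\infty\in\delta C_H^1$.
\end{thm}
\begin{proof}
We define
\[
\g_0(a,b^*)=\langle\eta_1(b),\eta_1(a)\rangle,\qquad \g_\infty(a,b^*)=\sum\nolimits_{k\ge2}\langle\eta_k(b),\eta_k(a)\rangle .
\]
Both are positive cocycles, and $\g_0$ is local. Invariance of $\g$ means that the coaction of $H$ on $\eta(M^+)$ is unitary. The space $\cH_1$ is the orthogonal complement of the subcomodule $\eta((M^+)^2)$, so the projection onto it is an intertwiner. Hence $\g_0$ and $\g_\infty$ are invariant.

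An element of $C^2$ lies in $\delta C^1$ exactly when it vanishes on the kernel of the multiplication $M^+\otimes M^+\to M^+$. So $\delta C^1$ is closed under pointwise limits. For each $\xi\in\cH$, it contains the cochain
\[
(a,b^*)\mapsto\langle\xi b,\xi a\rangle=\langle\xi,\xi\,ab^*\rangle .
\]

Fix $k\ge2$, and use the notation of Lemma \ref{strata}. For $s>0$, put $\xi_s=\eta_k(t)(t+s)^{-1}\in\cK_k$. For $m\in M^+$ of weight $\mu$, the two identities of the lemma give
\[
\xi_s\,m=\eta_k(t)\,m\,(rt+s)^{-1}=\eta_k(m)\,rt\,(rt+s)^{-1}.
\]
Since $t$ is positive and injective, this converges in norm to $\eta_k(m)$ as $s\to0$. The weight vectors span $M^+$, so each summand of $\g_\infty$ is a pointwise limit of coboundaries.

Thus $\g_\infty=\delta\psi$ for some $\psi\in C^1$. Averaging gives $\g_\infty=\delta\,\av(\psi)$.
\end{proof}

\section{Least Cocycles and Complex Structures}

We now prove the main theorem and derive the minimum principle from it. We then specialise to the Heckenberger--Kolb calculi, and finally to the sphere.

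\subsection{The Least Cocycle in a Class}

For $d=(d_i)\in\mathbb R^J$, let $\cP_d$ be the set of positive cocycles in the covariant class of $\sum_id_i\f_i^+$. We put
\[
\g_d=\sum_{d_i>0}d_i\,\g_i^++\sum_{d_i<0}|d_i|\,\g_i^-,\qquad \f_d=\f_{\g_d}.
\]

\begin{thm}\label{least}
Let $M$ be any quantum flag manifold.
\begin{enumerate}
\item Every covariant positive $2$-cocycle lies in $\cP_d$ for exactly one $d\in\mathbb R^J$.
\item The cocycle $\f_d$ lies in $\cP_d$, and $\f\ge\f_d$ for every $\f\in\cP_d$.
\item The cocycle $\f_d$ is the only extreme point of $\cP_d$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\f$ be a covariant positive $2$-cocycle. By Proposition \ref{fibre}, Theorem \ref{exact} and part 1 of Proposition \ref{classes},
\[
\f=\sum\nolimits_{i\in J}\big(s_i^+\f_i^++s_i^-\f_i^-\big)+\f_\infty .
\]
Here $s_i^\pm\ge0$, and $\f_\infty$ is positive and is the coboundary of a covariant cochain. By parts 2 and 3 of Proposition \ref{classes}, $\f$ lies in $\cP_d$ precisely when $d_i=s_i^+-s_i^-$ for all $i$. In particular $\f_d\in\cP_d$. Moreover,
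\[
\f-\f_d=\sum\nolimits_{i\in J}\min(s_i^+,s_i^-)\,(\f_i^++\f_i^-)+\f_\infty\ \ge\ 0 .
\]
This proves parts 1 and 2.

A least element of a convex set is extreme. Any other $\f\in\cP_d$ is the midpoint of the distinct elements $\f_d$ and $2\f-\f_d$ of $\cP_d$.
\end{proof}

Following Connes, we call a finite sum $\cG=\sum_\alpha\w_\alpha\w_\alpha^\dagger$, with $\w_\alpha\in\Om_u^1$, a \emph{positive $2$-form}. The \emph{energy} of a cocycle $\f$ with respect to $\cG$ is $\f(\cG)$.

\begin{cor}\label{energy}
For every positive $2$-form $\cG$, the energy on $\cP_d$ attains its minimum at $\f_d$. Suppose that $\cG=\sum_\alpha\dd x_\alpha\,\dd x_\alpha^*$, and that the $A$-subcomodule generated by the $x_\alpha$ generates the algebra $M$. Then $\f_d$ is the only minimiser.
\end{cor}
\begin{proof}
The first statement follows from $\f\ge\f_d$. If $\f$ is a minimiser, then $\psi=\f-\f_d$ is a covariant positive cocycle with $\psi(\cG)=0$. By Proposition \ref{fibre}, $\cN(\psi)$ is a covariant sub-bimodule, and it contains each $\dd x_\alpha$. By the Leibniz rule it contains $\dd M$. Hence $\psi=0$.
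\end{proof}

\subsection{Recovering the Heckenberger--Kolb Complex Structure}

The flag manifold $M$ is \emph{irreducible} if $\mathfrak g$ is simple and $J=\{i\}$, where $\alpha_i$ has coefficient one in the highest root. In this case we drop the index $i$. By \cite{HK1}, there are exactly two irreducible finite-dimensional covariant first-order calculi over $M$. By \cite{HK2}, they are the $1$-forms $(\Om^{(1,0)},\partial)$ and $(\Om^{(0,1)},\adel)$ of a Dolbeault double complex.

The calculi with fibres $T^+$ and $T^-$ are irreducible and distinct, so they are these two. We label them so that $\Phi(\Om^{(1,0)})=T^+$. Everything below is symmetric under the other choice.

\begin{thm}\label{complex}
Let $M$ be an irreducible quantum flag manifold. The covariant classes of degree two which contain a positive cocycle form a real line. The least positive cocycle in a non-zero class is a positive multiple of $\f^+$ or of $\f^-$, and
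\[
\Om_u^1/\cN(\f^+)=\Om^{(1,0)},\qquad \Om_u^1/\cN(\f^-)=\Om^{(0,1)} .
\]
Moreover, there is a non-zero covariant bimodule map $g:\Om^{(1,0)}\otimes_M\Om^{(0,1)}\to M$, unique up to a scalar, and it can be normalised so that
\[
\f^+(a_0,a_1,a_2)=h\big(a_0\,g(\partial a_1\otimes\adel a_2)\big).
\]
\end{thm}
\begin{proof}
The statements about classes are Theorem \ref{least}. By Proposition \ref{fibre}, the calculus $\Om_u^1/\cN(\f^\pm)$ has fibre $T^\pm$.

Both calculi lie in $\mathrm{Mod}_0$. By the monoidal equivalence, maps $g$ correspond to invariant functionals on $T^+\otimes T^-$. As $T^\pm$ are simple, these functionals form a space of dimension at most one, and $\g^+$ is a non-zero element of it. For the corresponding map $g$, the stated formula is the definition of $\f_{\g^+}$.
\end{proof}

The decomposition of the $1$-forms determines the bigrading of the whole calculus \cite[\S6.1]{OB}. So each non-zero class on this line determines the Heckenberger--Kolb complex structure or its opposite, according to its sign.

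\subsection{The Conjecture for the Podle\'s Sphere}

For the sphere, $g$ is the wedge product followed by the identification $\Om^2\simeq M$. Hence the cocycle $\f_q=\int a_0\,\partial a_1\wedge\adel a_2$ of \cite{KLvS} is $\f^+$, up to normalisation. It differs from the twisted cyclic cocycle $\frac12\int a_0\,\dd a_1\wedge\dd a_2$ by the coboundary of a multiple of the covariant cochain $\int a_0\,\partial\adel a_1$. So the two cocycles define the same covariant class.

\begin{cor}\label{conj}
On the Podle\'s sphere, let $\cG=\sum_\alpha\dd x_\alpha\,\dd x_\alpha^*$ be any non-zero positive $2$-form of this shape. Then $\f_q$ is the unique minimiser of the energy among the positive cocycles in its covariant class. In particular, it is an exposed point of this set.
\end{cor}
\begin{proof}
As in Corollary \ref{energy}, it suffices to show that a covariant positive cocycle $\f_\g$ with $\f_\g(\cG)=0$ vanishes. Some $x_\alpha$ is not a scalar. So $\cN(\f_\g)$ contains $\dd W$, where $W\subseteq M$ is the simple subcomodule of some spin $l\ge1$. Passing to the fibre, $\eta(w^+)=0$ for all $w\in W$.

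The space $W$ contains $(y^*)^l$, so Lemma \ref{strata} gives $\eta_2(x)(y^*)^l=0$. On $\cK_2$ the operator $x$ is injective, and $0\le x\le1$. By (\ref{podles}), $y^*$ therefore acts injectively on $\cK_2$. Hence $\eta_2(x)=0$, and Lemma \ref{strata} gives $\eta_2=0$.

Thus $\g=s^+\g^++s^-\g^-$ with $s^\pm\ge0$. Neither $E$ nor $F$ vanishes on $W$, so $s^+=s^-=0$.
\end{proof}

\section{The Role of Covariance and of the Degree}

We close by testing the hypotheses of Theorem \ref{least}. Covariance of the cochains cannot be dropped for the twist $\s$, but a minimum principle survives without it for the twist $\s^{-1}$. The restriction to degree two cannot be removed.

\subsection{Coboundaries of Arbitrary Cochains}

The twisted Hochschild homology of the Podle\'s sphere was computed by Hadfield \cite{Had}. We give a direct proof of the vanishing statement that concerns us.

\begin{prop}\label{trivial}
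On the Podle\'s sphere, $\f^+=b_\s\psi$ for a non-covariant cochain $\psi$. Hence the ordinary twisted Hochschild class of $\f^+$ contains every non-negative multiple of $\f^+$, and $\f^+$ is not extreme among the covariant positive cocycles in that class.
\end{prop}
\begin{proof}
Grade $A$ by giving $f_1$ degree $1$, $f_1^*$ degree $-1$, and $f_2,f_2^*$ degree $0$. Then $xa=q^{2n}ax$ for $a$ of degree $n$. The maps $E\tr$ and $F\tr$ restrict to derivations $M\to A$, and $E\tr$ raises the degree by one. Applying $E\tr$ to $xm=q^{2n}mx$, for $m\in M$ of degree $n$, gives
\[
E\tr m=\theta m-m\theta,\qquad\text{where }\ \theta=(1-q^2)^{-1}(E\tr x)\,x^{-1}.
\]
The element $\theta$ is a multiple of $f_2f_1x^{-1}$, taken in the localisation of $A$ at $x$.

Recall from \cite[Chapter 4]{KS} the representations $\pi_\zeta$ of $A$ on $\ell^2(\mathbb N_0)$, indexed by the unit circle. In them $f_1$ is a bounded weighted shift, and $f_2$ is diagonal with entries of modulus $q^{n+1}$. The Haar state is
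\[
h(a)=(1-q^2)\int\mathrm{Tr}\,\pi_\zeta(xa)\,d\zeta ,
\]
and $\s(m)=x^{-1}mx$ for $m\in M$. Each element $a$ of $A\theta A$ is represented by a band matrix with entries $O(q^{-n})$, so $\pi_\zeta(xa)$ is of trace class. The formula thus extends $h$ to such elements, and the identity $h(am)=h(\s(m)a)$ continues to hold.

Put $\psi(a_0,a_1)=q^{-2}h\big(a_0\,\theta\,(F\tr a_1)\big)$. This is $\s$-invariant, because $\theta$ has weight zero. Expanding the coboundary gives
\[
(b_\s\psi)(a_0,a_1,a_2)=-q^{-2}h\big(a_0\,(\theta a_1-a_1\theta)\,(F\tr a_2)\big),
\]
which is $\f^+$ by (\ref{phiplus}). By Proposition \ref{classes}, $\psi$ is not covariant.
\end{proof}

\subsection{A Minimum Principle without Covariance}

We return to a general flag manifold, and define
\[
\f_d^{\,\e}(\w)=\g_d([\w]),\qquad \cG_0=\sum\nolimits_{k,l}\rho_k\,\dd z_{kl}\,\dd z_{kl}^* .
\]
Since $\e\circ\s=\e$ on $M$, the functional $\f_d^{\,\e}$ is a positive cocycle for the twist $\s^{-1}$. The identities for $u$ in \S2.1 show that the positive $2$-form $\cG_0$ is coinvariant.

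For the sphere and $d>0$, the cocycle $\f_d^{\,\e}$ is a multiple of $\e(a_0)E(a_1)F(a_2)$. This is Kr\"ahmer's representative of the fundamental Hochschild class \cite{Kr}.

\begin{thm}\label{noncov}
Consider all positive $\s^{-1}$-twisted $2$-cocycles $\f$ in the ordinary Hochschild class of $\f_d^{\,\e}$. The energy $\f(\cG_0)$ attains its minimum at $\f_d^{\,\e}$, and every minimiser satisfies $\cN(\f)\supseteq\cN(\f_d)$. For the Podle\'s sphere, $\f_d^{\,\e}$ is the only minimiser.
\end{thm}
\begin{proof}
For any cochain $\f$, put $\bar\f(\w)=h(\w_{(-1)})\f(\w_{(0)})$. This is covariant. The formula for $\s$ gives $\Delta\s(a)=\s(a_{(1)})\otimes\s^{-1}(a_{(2)})$ for $a\in M$. Therefore
\[
\bar\f\big(\w a-\s(a)\w\big)=h(\w_{(-1)}a_{(1)})\,\f\big(\w_{(0)}a_{(2)}-\s^{-1}(a_{(2)})\w_{(0)}\big).
\]
So $\f\mapsto\bar\f$ intertwines $b_{\s^{-1}}$ with $b_\s$. It sends $\f_d^{\,\e}$ to $\f_d$. As in Lemma \ref{avlem}, it preserves positivity, and $\cN(\bar\f)\subseteq\cN(\f)$.

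For $\f$ as in the statement, it follows that $\bar\f\in\cP_d$. Since $\cG_0$ is coinvariant, Corollary \ref{energy} gives
\[
\f(\cG_0)=\bar\f(\cG_0)\ \ge\ \f_d(\cG_0)=\f_d^{\,\e}(\cG_0).
\]
Equality holds only if $\bar\f=\f_d$, and then $\cN(\f)\supseteq\cN(\f_d)$.

Now let $M$ be the sphere, and let $\f$ be a minimiser. If $d=0$, then $\cN(\f)=\Om^1_u$ and $\f=0$. We treat $d>0$, the case $d<0$ being symmetric. By the Cauchy--Schwarz inequality, $\f$ descends to $\Om^{(1,0)}\otimes_M\Om^{(0,1)}$. The fibres $T^\pm$ are one-dimensional, so $g$ is an isomorphism. Hence $\f=\lambda\circ g$, for a functional $\lambda$ on $M$ with $\lambda(ab)=\lambda(\s^{-1}(b)a)$.

Under (\ref{unit}), $\Om^{(1,0)}$ is the subspace $\cE$ of $A$ on which $K\tr$ acts as $q^2$. Positivity of $\f$ says that $\lambda(ee^*)\ge0$ for $e\in\cE$. The products $f_kf_l$ lie in $\cE$, and (\ref{proj}) shows that $1$ is a sum of elements $ee^*$. Hence $\lambda$ is a positive functional on $M$.

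The twisted trace property gives $\lambda(y^*y)=q^2\lambda(yy^*)$. By (\ref{podles}), this says that $\lambda(x^2)=0$. The Cauchy--Schwarz inequality now shows that $\lambda$ vanishes on $xM$, hence on $yy^*$ and $y^*y$, and hence on $xM+yM+y^*M=M^+$. So $\lambda$ is a multiple of $\e$, and $\f$ is a multiple of $\f_d^{\,\e}$. The equality $\bar\f=\f_d$ fixes the constant.
\end{proof}

Thus on the sphere the fundamental Hochschild class has a unique positive representative of least energy, and the cocycle of \cite{KLvS} is its average over the quantum group.

\subsection{Higher Degrees}

Theorem \ref{complex} uses cocycles of degree two in every complex dimension. The following result shows that this is necessary for a minimum principle. In particular, the top degree cocycles of \cite{KM} are not exposed by any form when the complex dimension exceeds one.

\begin{prop}\label{higher}
Let $M$ be any quantum flag manifold, let $n\ge2$, and let $\cG\in\Om_u^{2n}$. There is a non-zero positive cocycle of degree $2n$ which vanishes on $\cG$ and is the coboundary of a covariant cochain. Hence $\f\mapsto\f(\cG)$ never has a unique minimiser among the positive cocycles in a covariant class of degree $2n$.
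\end{prop}
\begin{proof}
Choose a finite-dimensional $H$-subcomodule $W\subseteq M^+$ with $\cG_{(-1)}\otimes[\cG_{(0)}]\in A\otimes W^{\otimes2n}$. By Proposition \ref{deriv}, $(M^+)^2$ has finite codimension in $M$, so it is infinite-dimensional. There is therefore a functional $\psi\in C^1$ which vanishes on the span of the products $ww'$, for $w,w'\in W$, but not on $(M^+)^2$.

Take a non-zero $X\in D$, and put
\[
\kappa=\delta\psi\otimes X^{\otimes(n-2)}=\delta\big(\psi\otimes X^{\otimes(n-2)}\big)\in C^n .
\]
This is non-zero, and it vanishes on $W^{\otimes n}$. The functional $\kappa^\dagger(v)=\overline{\kappa(v^\dagger)}$ is also a cocycle. So $\kappa\otimes\kappa^\dagger$ is a non-zero positive coboundary which vanishes on $W^{\otimes2n}$. By Lemma \ref{avlem}, its average $\g$ has the same properties, and $\g\in\delta C_H^{2n-1}$. By Proposition \ref{fibre}, $\f_\g$ is the required cocycle. Adding it to any minimiser gives another.
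\end{proof}

\end{document}
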